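# Shift invariance of the colored stochastic six-vertex model by sorting and freezing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Shift Theorem of Borodin, Gorin and Wheeler, for arbitrary down-right domains and arbitrary rapidities. It rests on one lemma: in a rectangle, an identity in law between right outputs automatically holds jointly with the colors that cross from bottom to top. To prove the lemma, we sort the top boundary with the Yang–Baxter equation and observe that a sorted boundary freezes columns. Two applications of the lemma give the theorem.

## 1. The theorem

Let $Q$ and $P$ be down-right paths in $\mathbb Z^2$ with the same endpoints and $L$ steps each, with $P$ weakly above $Q$. The *domain* is the closed region between them. We draw the vertices of the model as the unit *cells* of the domain, so colors sit on unit edges. Colors belong to a finite set $\{0,1,\dots,K\}$. Each row of cells has a rapidity $x$, and each column has a rapidity $y$. Put
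$$p(x,y)=\frac{x-y}{x-qy}.$$

Colors $j_1,\dots,j_L$ enter through the steps of $Q$. Each cell receives one color from the left and one from below. The two colors either *cross*, both going straight, or both turn. They cross with probability $p(x,y)$ if the left color is larger, and with probability $q\,p(x,y)$ if it is smaller. For equal colors the two outcomes coincide. This produces a random coloring $\sigma$ of all edges of the domain. Let $i_1,\dots,i_L$ be the colors on the steps of $P$.

These weights are probabilities when $0<q<1$ and $x>y>0$. Every identity in law below is an identity of rational functions, so it extends to all parameters at which the weights are defined.

Fix a color $m$ and a downward step $\ell$ of $Q$ such that
$$j_1,\dots,j_{\ell-1}>m,\qquad j_\ell=m,\qquad j_{\ell+1},\dots,j_L<m. \tag{1}$$
Fix a downward step $k$ of $P$, going from $U'$ to $U$, whose row is not below the row of step $\ell$. Let $x_\bullet$ be the rapidity of the row of step $\ell$, and $x_\circ$ that of the row of step $k$. Write $\wedge$ for min and $\vee$ for max, and define:

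- $\sigma_{NW}$, the restriction of $\sigma\wedge m$ to the edges weakly northwest of $U'$;
- $\sigma_{SE}$, the restriction of $\sigma\vee m$ to the edges weakly southeast of $U$;
- the heights $H=\#\{\beta>k: i_\beta\ge m\}$ and $H'=\#\{\beta\ge k: i_\beta\ge m+1\}$.

**Theorem 1.** *The law of $(\sigma_{NW},\sigma_{SE},H)$ equals the law of $(\sigma_{NW},\sigma_{SE},H')$ in the model with $x_\circ$ and $x_\bullet$ exchanged.*

This contains the Shift Theorem [BGW, Theorem 4.13], which states that $\Phi_{P/Q}=\Psi_{P/Q}|_{x_\circ\leftrightarrow x_\bullet}$. Indeed, $\Phi_{P/Q}$ is by definition the probability that
$$(i_\alpha\wedge m)_{\alpha<k},\qquad (i_\beta\vee m)_{\beta>k},\qquad H$$
take prescribed values, and $\Psi_{P/Q}$ is the same probability with $H'$ in place of $H$. The first two lists are parts of $\sigma_{NW}$ and $\sigma_{SE}$. Section 7 derives the quadrant form [BGW, Theorem 1.2] and the form for rightward steps.

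*On the order of the two rows.* The figures and the proof in [BGW] assume the order that we have made explicit. In the opposite order $H=H'=0$, so there is nothing to shift, and the rapidities cannot be exchanged. For example, take one column and two rows, with $j=(1,0,0)$, $m=\ell=1$ and $k=3$. Then $\mathbb P(i_1=0)=p(x_\bullet,y)$.

## 2. Earlier proofs, and what is new

I know of three earlier approaches to shift invariance for this model.

1. Borodin, Gorin and Wheeler [BGW, §5] compute the two-row case explicitly. They pass to Z-shaped domains by induction and Lagrange interpolation, using degree bounds, vertex splitting, and values at $0$ and $\infty$. They then attach the rest of the domain.
2. Galashin [G, §§2–3] proves a flip theorem using the Yang–Baxter basis of the Hecke algebra. He obtains a shift as a composition of two flips, and goes on to much more general symmetries. This is the simplest earlier route known to me.
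3. Bufetov and Korotkikh [BK] prove contour integral formulas for joint $q$-moments of height functions, and compare the integrals.

He [He] adapts Galashin's method to a half space. Dauvergne [D] proves analogous results for last passage percolation and the log-gamma polymer by RSK. See [P, §8.3] for a recent account.

The contribution here is the proof, namely Lemma 2 and its double use in Proposition 3. The only outside input to Theorem 1 is the Yang–Baxter equation. The argument needs no interpolation, Hecke algebra basis, flip theorem, color-position symmetry or moment formula. The only partition function it evaluates is that of a column in which every cell is a crossing. Section 8 shows that the same lemma also gives a short proof of Galashin's flip theorem.

Several ingredients are borrowed. Relation (3) below is Baxter's train argument [Ba]. Combining exchange relations with a frozen configuration is a familiar way to identify partition functions, used for example in [BW]. Removing outer regions by merging colors follows [BGW, §5.3]. Lemma 2 plays the role that conditional independence of horizontal and vertical crossings plays in [D].

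## 3. Two standard facts

**Merging.** If $f$ is weakly increasing, then $f\circ\sigma$ is distributed as the model with incoming colors $f(j_1),\dots,f(j_L)$. It suffices to check one cell. There $f$ either preserves the strict order of the two inputs or makes the two outcomes identical.

**Yang–Baxter equation.** Read the input of a cell as (left, bottom) and its output as (top, right), so that a crossing swaps two letters. Let $R_j(x,y)$ be the transition matrix that applies this rule to letters $j$ and $j+1$ of a word. Rows index inputs, so the leftmost factor of a product acts first. On three-letter words,
$$R_1(x,y)\,R_2(x,y')\,R_1(y,y')=R_2(y,y')\,R_1(x,y')\,R_2(x,y). \tag{2}$$
This is the classical Yang–Baxter equation [J], in its stochastic form [KMMO].

## 4. The lemma

Call a color *low* if it is less than $m$. Write $[x,c]$ for a row with rapidity $x$ and left input $c\ge m$. A *stack* is a list of such rows, written from bottom to top.

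We run a stack on $N\ge0$ columns with indeterminate rapidities $y=(y_1,\dots,y_N)$, feeding in a word $a$ of low colors from below. This produces a right word $d$ and a top word $t$. Put
$$V=(t_1\wedge m,\dots,t_N\wedge m).$$
For stacks $S,S'$ and functions $F,F'$ of their outputs, write
$$(S;F)\sim(S';F')$$
if $F$ under $S$ and $F'$ under $S'$ have the same law **for every $N\ge 0$ and every low word $a$ of length $N$**.

**Lemma 2.** *Let $S$ and $S'$ have the same row rapidities up to order, and let $F$ and $F'$ be functions of the right word. If $(S;F)\sim(S';F')$, then $(S;F,V)\sim(S';F',V)$.*

*Proof.* Fix $N$ and a value $\varphi$. For a low word $a$ and a word $b\in\{0,\dots,m\}^N$, put
$$D_y(a,b)=\mathbb P_S(F=\varphi,\ V=b\mid a)-\mathbb P_{S'}(F'=\varphi,\ V=b\mid a).$$
We must show that $D_y=0$.

For either stack, let $Z^d_y(a,t)$ be the probability of the outputs $d,t$ given $a$. Write $R_j=R_j(y_j,y_{j+1})$, and let $s_j$ exchange entries $j$ and $j+1$. Applying (2) once in each row gives
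$$Z^d_y\,R_j=R_j\,Z^d_{s_jy}. \tag{3}$$
The matrix $R_j$ preserves low words and commutes with merging. So we may sum (3) over the relevant $d$, merge the top colors $\ge m$, and subtract the two stacks. This gives
$$D_y\,R_j=R_j\,D_{s_jy}. \tag{4}$$

Suppose $D_y\neq0$. Let $b$ be the lexicographically smallest word whose column $D_y(\cdot,b)$ is not identically zero.

*Sorting.* Suppose $b_j>b_{j+1}$. Then $s_jb$ is smaller than $b$, so its column vanishes in both $D_y$ and $D_{s_jy}$. Column $s_jb$ of (4) therefore reads
$$p(y_j,y_{j+1})\,D_y(\cdot,b)=0,$$
a contradiction. Hence $b$ is weakly increasing, and $b=(b_1,\dots,b_r,m,\dots,m)$ with $r\ge0$ and $b_1,\dots,b_r$ low.

Every other word beginning with $b_1,\dots,b_r$ is smaller than $b$, so its column vanishes. Summing over all words with this beginning gives
$$D_y(a,b)=\mathbb P_S(F=\varphi,\ A\mid a)-\mathbb P_{S'}(F'=\varphi,\ A\mid a), \tag{5}$$
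where $A$ is the event that the top word begins with $b_1,\dots,b_r$.

*Freezing.* All left inputs are $\ge m$. So the top output of the first column is low only if $a_1$ crosses every row. In that case the second column receives the original left inputs, and the same reasoning applies to it. Thus $A$ occurs exactly when $a_j=b_j$ for $j\le r$ and all cells in the first $r$ columns are crossings. Hence
$$\mathbb P_S(F=\varphi,\ A\mid a)=\prod_{j\le r}\Big(\mathbf 1_{a_j=b_j}\prod_{[x,c]\in S}p(x,y_j)\Big)\cdot\mathbb P_S(F=\varphi\mid a_{r+1},\dots,a_N),$$
where the last factor refers to $S$ run on the remaining $N-r$ columns.

The same formula holds for $S'$. The products agree because the rapidities agree up to order, and the last factors agree by hypothesis. So (5) vanishes for every $a$, contradicting the choice of $b$. ∎

## 5. The rectangle

Let $I$ be a stack, possibly empty, whose left inputs are all $>m$. For rapidities $u,v$ and any colors $c,c'>m$, consider the four stacks
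$$T=[u,m]\,I,\qquad S=[u,m]\,I\,[v,c],$$
$$T'=I\,[u,c'],\qquad S'=[v,m]\,I\,[u,c'].$$
Define three statistics:

- $G$ is the list of the values $d_i\vee m$ in the rows of $I$;
- $h$ is the number of right outputs $\ge m$ in the rows of $T$;
- $h'$ is the number of right outputs $>m$ in the rows of $T'$.

**Proposition 3.** $(S;G,h,V)\sim(S';G,h',V)$.

*Proof.* We use two observations.

(a) Adding a row on top does not affect the right outputs of the existing rows.

(b) Adding a row with left input $m$ at the bottom does not affect the joint law of the values $d_i\vee m$ in the existing rows. This follows from merging, since the new row sends up only colors $\le m$.

By (b) and (a), we have $(T;G)\sim(I;G)\sim(T';G)$. Lemma 2 gives
$$(T;G,V)\sim(T';G,V).$$
Colors are conserved, and the color $m$ does not occur in $T'$. So $h$ in $T$ and $h'$ in $T'$ both equal the number of rows of $T$ minus the number of letters $m$ in $V$. Therefore $(T;G,h)\sim(T';G,h')$.

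Using (a) and (b) again,
$$(S;G,h)\sim(T;G,h)\sim(T';G,h')\sim(S';G,h').$$
These statistics are functions of the right word, so a second application of Lemma 2 finishes the proof. ∎

## 6. Proof of Theorem 1

It remains to cut a rectangle out of the domain. Choose coordinates $(X,Y)$ in which step $\ell$ of $Q$ goes from $(0,1)$ to $(0,0)$, and write $U'=(N,M)$. Then $M\geq1$, row $1$ has rapidity $x_\bullet$, and row $M$ has rapidity $x_\circ$. Colors move up and right, so (1) gives
$$
\begin{aligned}
\sigma&>m &&\text{on the edges in }\{X\le0,\ Y\ge1\},\\
\sigma&\le m &&\text{on the edges in }\{X\ge0,\ Y\le1\},\\
\sigma&<m &&\text{on the edges in }\{X\ge0,\ Y\le0\}.
\end{aligned} \tag{6}
$$

*Degenerate cases.* If $M=1$, nothing is exchanged and $H=H'=0$.

If $M\ge2$ and $N\le0$, then $\sigma_{NW}\equiv m$ and $i_1,\dots,i_k>m$. Hence $H=H'=\ell-k$. The law of $\sigma_{SE}$ does not involve $x_\circ$, because it is determined below row $M$. It does not involve $x_\bullet$, because $\sigma\vee m$ is constant on row $1$. So the theorem holds in this case too.

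*Main case.* Let $M\ge2$ and $N\ge1$. The rectangle $\Omega=[0,N]\times[0,M]$ lies in the domain, since its southwest corner is on $Q$ and its northeast corner is on $P$.

```
                        top word (gives V)
                      +--------------------+ U'
              c_M ->  |       row M        |  -> i_k
                      +--------------------+ U
  c_2,...,c_{M-1} ->  |  rows 2,...,M-1    |  -> (gives G)
                      +--------------------+
                m ->  |       row 1        |  -> a color <= m
                (0,0) +--------------------+
                            low word a
```

Sample the original model and the exchanged model in three stages.

*Before $\Omega$.* Sample the cells below the line $Y=M$ that lie left of $X=0$ or below $Y=0$. By (6), $\Omega$ then has a low bottom word $a$ and left inputs $m,c_2,\dots,c_M$, with all $c_i>m$.

None of the sampled cells is in row $1$, and $c_M$ is the only input of $\Omega$ affected by those in row $M$. So we can couple the two models to have the same $a,c_2,\dots,c_{M-1}$. Condition on this stage, and call the two values of $c_M$ respectively $c$ and $c'$.

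*Inside $\Omega$.* Apply Proposition 3 with $u=x_\bullet$, $v=x_\circ$, and $I$ consisting of rows $2,\dots,M-1$. It shows that $(G,h,V)$ in the original model has the law of $(G,h',V)$ in the exchanged model.

Let $d$ be the right word of $\Omega$. Then $i_k=d_M$, and by (6) the list $i_{k+1},\dots,i_L$ is a rearrangement of $d_1,\dots,d_{M-1}$ and some low colors. Since $d_1\le m$, we get $H=h$ in the original model and $H'=h'$ in the exchanged one.

*After $\Omega$.* The remaining cells form two groups, neither of which feeds the other.

- The cells above $Y=M$ receive the top word of $\Omega$, and otherwise only colors $>m$. By merging, $\sigma_{NW}$ is a vertex model in the rows above $M$, whose inputs are $V$ and copies of $m$.
- The cells to the right of $\Omega$ lie in rows $1,\dots,M-1$. By (6), $\sigma_{SE}$ equals $m$ on $\{Y\le1\}$. By merging, the rest of $\sigma_{SE}$ is a vertex model in rows $2,\dots,M-1$, whose inputs are $G$ and copies of $m$.

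Thus, given the first two stages, the law of $(\sigma_{NW},\sigma_{SE})$ depends only on $(V,G)$ and involves neither $x_\circ$ nor $x_\bullet$. Combining this with the identity in law inside $\Omega$ proves the theorem. ∎

## 7. The other two forms of the theorem

**The quadrant.** Let color $r$ enter row $r$ of the quadrant for each $r\ge1$, and let color $0$ enter every column. For a lattice point $W$, let $\mathcal H^{\ge k}(W)$ count the vertical edges directly below $W$ with color $\ge k$. Write $W\succeq W'$ if $W$ is weakly northwest of $W'$.

**Corollary 4** ([BGW, Theorem 1.2]). *Take cutoffs $1\le k_1\le\dots\le k_n$, points $U_1,\dots,U_n$, and an index $\iota$. Put $k'_\iota=k_\iota+1$ and $U'_\iota=U_\iota+(0,1)$. For $j\ne\iota$, put $k_j'=k_j$ and $U_j'=U_j$. Assume that $k_1'\le\dots\le k_n'$ and*
$$U_j\succeq U'_\iota\quad(j<\iota),\qquad U_\iota\succeq U_j\quad(j>\iota).$$
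*Let $r$ be the row between $U_\iota$ and $U'_\iota$, with $r\ge k_\iota$. Then $(\mathcal H^{\ge k_j}(U_j))_j$ has the law of $(\mathcal H^{\ge k'_j}(U'_j))_j$ in the model with the rapidities of rows $k_\iota$ and $r$ exchanged.*

If $r<k_\iota$, both $\iota$-th heights vanish, and the two vectors are equal without any exchange.

*Proof.* Apply Theorem 1 with $m=k_\iota$ and $U=U_\iota$. As the domain, take a large square at the corner of the quadrant, with the cells northeast of $U$ removed. Conservation of colors gives $H=\mathcal H^{\ge m}(U)$ and $H'=\mathcal H^{\ge m+1}(U')$.

For $j>\iota$ we have $k_j>m$, so $\mathcal H^{\ge k_j}(U_j)$ is a function of $\sigma_{SE}$.

For $j<\iota$, the height $\mathcal H^{\ge k_j}(U_j)$ is the number of colors $\ge k_j$ entering below the level of $U_j$, minus the number of such colors on the horizontal edges directly left of $U_j$. Since $k_j\le m$, this is a function of $\sigma_{NW}$. ∎

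**Rightward steps** ([BGW, Remark 4.14]). Suppose steps $k$ and $\ell$ both go right, and the column of step $k$ is not left of the column of step $\ell$. Then Theorem 1 holds with these two column rapidities exchanged.

To see this, reflect in the diagonal, reverse the order of the colors, and invert all rapidities. This preserves the model, since $p(x,y)=p(1/y,1/x)$. It interchanges $\sigma_{NW}$ and $\sigma_{SE}$. By conservation of colors, the pair of heights in the reflected model is $(H'+k-\ell,\ H+k-\ell)$. Now apply Theorem 1 to the reflected model.

## 8. A by-product: the flip theorem

This section is not used above. Take a rectangle with $M$ rows whose incoming colors strictly decrease along $Q$. Let $\mathbb H$ be the set of pairs $(r,s)$ such that the color entering row $r$ on the left exits row $s$ on the right. Define $\mathbb V$ in the same way for columns, and put
$$\mathbb H^*=\{(M+1-s,\ M+1-r):(r,s)\in\mathbb H\}.$$

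**Corollary 5** (Galashin [G]). *The law of $(\mathbb H,\mathbb V)$ equals the law of $(\mathbb H^*,\mathbb V)$ in the model with the row rapidities reversed.*

*Proof.* We use the color-position symmetry of Borodin and Bufetov [BB]. For this rectangle, it says that the matching of entrances to exits, rotated by $180^\circ$, has the law of the matching in the model with both lists of rapidities reversed.

Let $m$ be the smallest left input and let $S$ be the stack of rows. Let $S'$ have the same left inputs and the reversed rapidities. By merging, the law of $\mathbb H$ does not depend on the low word $a$. Taking $a$ constant in (3) and summing over top words shows that this law is symmetric in $y$.

Color-position symmetry, applied at each width, therefore gives $(S;\mathbb H)\sim(S';\mathbb H^*)$. By Lemma 2 this holds jointly with $V$, and $V$ determines $\mathbb V$. ∎
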